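\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Polynomial Proof for Ring-Based Coded Approximate All-Reduce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ring All-Reduce lets $N$ workers add their gradients at normalized communication rate $2(N-1)/N$. Munim and Ramamoorthy recently proposed CERAR, a coded protocol that splits each gradient into $c$ chunks and has rate $1+(N-2)/c$. Their main theorem states that a Vandermonde construction drives its error to zero, with an explicit leading term, although for $c>N$ no choice of encoders and decoders is exact. We give a simpler proof of the full theorem. When messages are read as polynomials, the protocol becomes a single identity. Evaluating the identity at a point gives the error, and applying it to two test inputs rules out exact recovery.

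The same test inputs also give a new converse. For fixed $c>N$, the least squared error of CERAR with condition numbers at most $C$ is $\Theta(C^{-2/r_\star})$, where $r_\star=\lceil c/N\rceil-1$. Thus the exponent achieved by Munim and Ramamoorthy is optimal.
\end{abstract}

\section{Introduction}

In data-parallel training, a dataset is divided among workers $W_0,\dots,W_{N-1}$, where $N\ge2$. At each iteration every worker computes a gradient in $\mathbb R^d$ from its own share. All of them then need the sum of these gradients to update the model.

\noindent{\bf Background and Motivation:}
Ring All-Reduce \cite{PY} delivers the exact sum, with each worker sending $2(N-1)d/N$ real numbers to its successor on a ring. Munim and Ramamoorthy \cite{MR} showed that slightly more than $d$ numbers suffice if an arbitrarily small error is tolerated. Their protocol is called CERAR, and we revisit its analysis here.

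\noindent{\bf Problem Formulation:}
CERAR splits each gradient into $c$ chunks and runs for $L=c+N-2$ rounds. Each link carries one coded chunk per round, so the normalized rate is $L/c$. The schedule is fixed, and the designer chooses encoding matrices $U$ and decoding matrices $R$. The question is how small the least-squares (LS) error $\Phi(U,R)$, defined in \eqref{eq:phi} below, can be. The main theorem of \cite{MR}, Theorem~1 there, shows by an explicit construction that the infimum is zero, and that it is not attained for $c>N$.

\noindent{\bf Related Work:}
The protocol, both constructions below, and the statements of Lemma~\ref{lem:exact} and Theorems~\ref{thm:main} and~\ref{thm:sv} are from \cite{MR}. That paper contains the only earlier proofs known to us. Exact All-Reduce over finite fields is studied in \cite{ZS}.

Representing delay by a formal variable is standard in network coding \cite{KM}, and \cite{BAPR} uses a transform to turn a network with delays into instantaneous networks. Encoding by interpolation and decoding by evaluation underlie the Lagrange/Vandermonde transceivers of \cite{SGB}. Gaps between exact and arbitrarily accurate computation are familiar from approximate bilinear algorithms \cite{Bini}. In coded matrix multiplication such a gap arises from clustered evaluation points \cite{JDCC}, and its cost in precision is studied in \cite{WJJ}. We borrow the polynomial viewpoint from this literature, but use none of its theorems.

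\noindent{\bf Main Contributions:}
(i) We prove \cite[Thm.~1]{MR}, for the same matrices and with the same constant, from the identity \eqref{eq:ring}. The argument consists of that identity and the two short proofs in Section~\ref{sec:main}. The later sections are not needed for it.
(ii) In the same notation we shorten the proof of the singular value estimate \cite[Thm.~2]{MR}.
(iii) We show that the trade-off between error and conditioning obtained in \cite{MR} has the best possible exponent.

\section{The CERAR Protocol in Polynomial Form}

The protocol treats the $d/c$ coordinates of a chunk separately and identically. We may therefore take the input of $W_k$ to be a row vector $g_k=(g_k[1],\dots,g_k[c])$. Worker subscripts are read modulo $N$.

\noindent{\bf Initialization and communication:}
Worker $W_k$ forms $f_k=g_kU_k$, where $U_k\in\mathbb R^{c\times c}$. After $L$ rounds, $W_i$ holds
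\[
y_i=[\,g_i~~g_{i+1}~\cdots~g_{i+N-1}\,]\,M_i ,
\]
where block-row $r$ of $M_i$ is
\begin{equation}
[\,0_{c\times(N-1-r)}~~U_{i+r}~~0_{c\times r}\,],\qquad r=0,\dots,N-1. \label{eq:M}
\end{equation}
Appendix~\ref{app:schedule} recalls the schedule that achieves this. The output of $W_i$ is $\hat g_i=y_iR_i$, where $R_i\in\mathbb R^{(L+1)\times c}$. With $\mathbf 1_N$ the all-ones column, the LS error is
\begin{equation}
\Phi(U,R)=\sum_{i=0}^{N-1}\|M_iR_i-\mathbf 1_N\otimes I_c\|_F^2. \label{eq:phi}
\end{equation}
In words, each error $\hat g_i[j]-\sum_kg_k[j]$ is a linear form in the inputs, and $\Phi$ is the sum of the squares of all their coefficients.

\noindent{\bf The ring identity:}
Read $f_k$ and $y_i$ as polynomials, identifying a row $(v_0,v_1,\dots)$ with $\sum_tv_tz^t$. Prepending a zero is multiplication by $z$, so \eqref{eq:M} says that $y_i=\sum_rz^{N-1-r}f_{i+r}$. Worker $k\in\{0,\dots,N-1\}$ occurs at $r=k-i+N$ if $k<i$, and at $r=k-i$ otherwise. Hence
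\begin{equation}
z^{-i}y_i=z^{-N}\sum_{k<i}z^{N-1-k}f_k+\sum_{k\ge i}z^{N-1-k}f_k,\qquad i=0,\dots,N-1. \label{eq:ring}
\end{equation}

\subsection{Illustrative Example with $N=3$, $c=4$, $L=5$}

Here \eqref{eq:ring} reads
\begin{align*}
y_0&=z^2f_0+zf_1+f_2,\\
z^{-1}y_1&=z^{-3}(z^2f_0)+zf_1+f_2,\\
z^{-2}y_2&=z^{-3}(z^2f_0+zf_1)+f_2.
\end{align*}
The right-hand sides differ only by factors $z^{-3}$. Suppose that the workers store their data as the values of $z^2f_0$, $zf_1$ and $f_2$ at four points near $1$. Then each worker can read off the sum, up to a small error.

For the obstruction, note that $(f_0,f_1,f_2)=(1,-z,0)$ gives $y_0=0$, while $(z^3,-z,0)$ gives $y_1=0$. An exact scheme would need both underlying inputs to have sum zero. This is impossible, because they differ at exactly one worker.

\subsection{Analysis of the CERAR protocol}
\label{sec:main}

\begin{lemma}\label{lem:exact}
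If $c>N$, then $\Phi(U,R)>0$ for all $U$ and $R$.
\end{lemma}

\begin{proof}
Suppose that $\Phi=0$. Then every input for which some $y_i$ vanishes has $\sum_kg_k=0$. In particular, taking all inputs but one to be zero, $g_kU_k=0$ implies $g_k=0$. So each $U_k$ is invertible, and $f_k$ can be any polynomial of degree at most $N\le c-1$.

Fix $g_1$ so that $f_1=-z$, and let $g_k=0$ for $k\ge2$. By \eqref{eq:ring},
\[
y_0=z^{N-1}(f_0-1),\qquad y_1=f_0-z^N .
\]
Each of the choices $f_0=1$ and $f_0=z^N$ therefore forces $g_0=-g_1$. Thus $1=-g_1U_0=z^N$, a contradiction.
\end{proof}

\subsubsection*{The Vandermonde construction}
Fix distinct reals $\xi_1,\dots,\xi_c$. For $\tau>0$ put $z_j=e^{\tau\xi_j}$. Worker $W_k$ encodes by interpolation and $W_i$ decodes by evaluation:
\begin{equation}
z_j^{N-1-k}f_k(z_j)=g_k[j],\qquad \hat g_i[j]=z_j^{-i}y_i(z_j),\qquad j=1,\dots,c. \label{eq:vand}
\end{equation}
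The nodes are distinct and nonzero, so the first rule determines a unique $f_k$ of degree less than $c$. In matrix form, $U_k^{-1}=(z_j^{\,t+N-1-k})_{t,j}$ and $R_i=(z_j^{\,t-i})_{t,j}$, with rows numbered from $t=0$. These are exactly the matrices $\tilde U_\tau,\tilde R_\tau$ of \cite{MR}.

\begin{theorem}\label{thm:main}
As $\tau\downarrow0$,
\[
\Phi(\tilde U_\tau,\tilde R_\tau)=\binom N2\sum_{j=1}^c\bigl(e^{-N\tau\xi_j}-1\bigr)^2
=\frac{N^3(N-1)}2\,\tau^2\sum_{j=1}^c\xi_j^2+O(\tau^3).
\]
Hence $\inf_{U,R}\Phi(U,R)=0$. For $c>N$, no pair $(U,R)$ attains this value.
\end{theorem}

\begin{proof}
Set $z=z_j$ in \eqref{eq:ring}. By \eqref{eq:vand},
\[
\hat g_i[j]-\sum_kg_k[j]=(z_j^{-N}-1)\sum_{k<i}g_k[j].
\]
There are $\binom N2$ pairs $k<i$, so summing the squared coefficients gives the first equality. The second follows from $e^{-N\tau\xi_j}-1=-N\tau\xi_j+O(\tau^2)$. The last claim is Lemma~\ref{lem:exact}.
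\end{proof}

\begin{remark}
In \cite{MR} the error formula is reached through a doubly infinite sequence of row vectors, its $c\times c$ windows, and two propositions on products of encoders with decoder windows. One scalar substitution replaces these steps, and only the final count and expansion remain.

For nonattainment, \cite{MR} derives shift relations among all $N$ inverse encoders, iterates them around the ring, and concludes with a rank bound. Our contradiction is one instance of the row repetition found there, but it needs no iteration and uses only two workers. It therefore shows more: $W_0$ and $W_1$ cannot both decode exactly.
\end{remark}

\subsection{Trade-off between LS error and conditioning}
\label{sec:trade}

From now on $c>N$ are fixed, and $r_\star=\lceil c/N\rceil-1=\lfloor(c-1)/N\rfloor$. We write $\|\cdot\|$ for the spectral norm, $\sigma_1\ge\sigma_2\ge\cdots$ for singular values, and $\kappa=\sigma_{\max}/\sigma_{\min}$.

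The second construction of \cite{MR} starts from fixed rows $b_0,\dots,b_{N-1}\in\mathbb R^c$ and $D=I_c+\epsilon H$, with $H$ fixed and $\epsilon>0$ small. Put $a_{r+mN}=b_rD^m$ for $0\le r<N$ and $m\in\mathbb Z$. Let $A_\ell$ have rows $a_\ell,\dots,a_{\ell+c-1}$. The encoders are $U_k=A_{N-1-k}^{-1}$, whenever these inverses exist, and row $t$ of $R_i$ is $a_{t-i}$.

Evaluation is now replaced by the linear map $\lambda(z^t)=a_t$ on Laurent polynomials, which satisfies $\lambda(z^Nf)=\lambda(f)D$. Indeed, $g_k=\lambda(z^{N-1-k}f_k)$ and $\hat g_i=\lambda(z^{-i}y_i)$. Applying $\lambda$ to \eqref{eq:ring} gives $\hat g_i-\sum_kg_k=\sum_{k<i}g_k(D^{-1}-I_c)$, so
\begin{equation}
\Phi=\binom N2\|D^{-1}-I_c\|_F^2=O(\epsilon^2). \label{eq:mpc}
\end{equation}

Write each $t\in\{0,\dots,c-1\}$ as $t=\alpha+mN$ with $0\le\alpha<N$. Let $K^{(\ell)}$ be the matrix whose row $t$ is $b_{(\ell+\alpha)\bmod N}H^m$.

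\noindent{\bf Assumption:} The matrices $K^{(0)},\dots,K^{(N-1)}$ are invertible.

Up to the order of rows, this is the assumption made in \cite{MR}. Appendix~\ref{app:sv} gives an explicit choice that satisfies it, and proves the next theorem.

\begin{theorem}[Singular value scaling]\label{thm:sv}
Under the Assumption, for $0\le\ell<N$ and $0\le t<c$,
\[
\sigma_{t+1}(A_\ell)=\Theta\bigl(\epsilon^{\lfloor t/N\rfloor}\bigr)\qquad\text{as }\epsilon\downarrow0.
\]
In particular, the encoders exist for small $\epsilon$, with $\|U_k\|=\Theta(\epsilon^{-r_\star})$ and $\|U_k^{-1}\|=\Theta(1)$.
\end{theorem}

\subsection{Value of the Constrained Optimization Problem}

To obtain stable designs, \cite{MR} poses the problem
\[
\Phi^\star(C)=\inf\{\Phi(U,R):\ \kappa(M_i)\le C\text{ for all }i\}
\]
and treats it heuristically. The test inputs of Lemma~\ref{lem:exact} show that the construction of Section~\ref{sec:trade} is optimal up to a constant factor. The proof is in Appendix~\ref{app:opt}.

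\begin{theorem}[Optimal exponent]\label{thm:opt}
Let $0<\eta\le1/2$. Every pair $(U,R)$ with $\Phi(U,R)\le\eta^2$ satisfies
\[
3\sqrt N\,\kappa(M_0)\ \ge\ \kappa(U_0)\ \ge\ (16\eta)^{-r_\star}.
\]
Moreover, $\Phi^\star(C)=\Theta(C^{-2/r_\star})$ as $C\to\infty$.
\end{theorem}

\section{Conclusions and Future Work}

Both halves of the main theorem on CERAR come from the factor $z^{-N}$ in \eqref{eq:ring}. Evaluation near $1$ makes this factor almost invisible, but an exact scheme would have to encode one input as both $1$ and $z^N$. Our lower bounds concern the CERAR schedule only. It would be interesting to extend Theorem~\ref{thm:opt} to all linear ring protocols, and to find how its best constants depend on $N$ and $c$.

\appendices

\section{The communication schedule}
\label{app:schedule}

Number the rounds $t=0,\dots,L-1$, and let $f_i[t]$ be the coefficient of $z^t$ in $f_i$. Entries with an index out of range are zero. In round $t$ of CERAR, $W_i$ sends to $W_{i+1}$ the value
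\[
x_i[t]=f_i[t]+x_{i-1}[t-1]-f_i[t-N].
\]
At the end it retains $y_i=(x_{i-1}[0],\dots,x_{i-1}[L-1],f_i[c-1])$. Induction on $t$ gives $x_i[t]=\sum_{s=0}^{N-1}f_{i-s}[t-s]$. Hence $y_i[t]=\sum_{s=0}^{N-1}f_{i-1-s}[t-s]$ for $t<L$. This also holds for $t=L$, where only $s=N-1$ contributes. Setting $r=N-1-s$ gives \eqref{eq:M}.

\section{Proof of Theorem \ref{thm:sv}}
\label{app:sv}

We use the finite-difference idea of \cite{MR}. In polynomial form it needs no regrouping of rows or counting of residues.

Let $F$ be the $c\times c$ matrix whose row $t=\alpha+mN$ is $z^\alpha(z^N-1)^m$. This polynomial is monic of degree $t$, so $F$ is invertible. Row $t$ of $FA_\ell$ is
\[
\lambda\bigl(z^{\ell+\alpha}(z^N-1)^m\bigr)=a_{\ell+\alpha}(D-I_c)^m=\epsilon^ma_{\ell+\alpha}H^m .
\]
Thus $FA_\ell=\Lambda K$, where $\Lambda=\operatorname{diag}(\epsilon^{\lfloor t/N\rfloor})$ and $K\to K^{(\ell)}$ as $\epsilon\downarrow0$. The matrix $F$ is fixed, and by the Assumption both $K$ and $K^{-1}$ stay bounded. Apply the inequality $\sigma_n(XYZ)\le\|X\|\,\sigma_n(Y)\,\|Z\|$ \cite[Sec.~3.3]{HJ} to $A_\ell=F^{-1}\Lambda K$ and to $\Lambda=FA_\ell K^{-1}$. This gives $\sigma_n(A_\ell)=\Theta(\sigma_n(\Lambda))$ for every $n$. \qed

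\medskip
\noindent{\bf A choice satisfying the Assumption:}
Take $b_r=(1^r,2^r,\dots,c^r)$ and $H=\operatorname{diag}(1^N,2^N,\dots,c^N)$. The rows of $K^{(\ell)}$ are then $(1^e,\dots,c^e)$ for $c$ distinct integers $e\ge0$. A linear dependence among them would give a nonzero polynomial with at most $c$ terms that vanishes at $1,\dots,c$. By Descartes' rule of signs, such a polynomial has at most $c-1$ positive roots. So $K^{(\ell)}$ is invertible.

\section{Proof of Theorem \ref{thm:opt}}
\label{app:opt}

Write $\hat g_i=\sum_kg_kP_{ik}$. By \eqref{eq:M}, $P_{ik}$ is $U_k$ times a $c\times c$ submatrix of $R_i$. By \eqref{eq:phi}, $\|P_{ik}-I_c\|\le\eta$. Hence $P_{ik}$ and $U_k$ are invertible, and $\|P_{ik}^{-1}-I_c\|\le\eta/(1-\eta)$.

\noindent{\bf Bound on $\kappa(U_0)$:}
Let $v_t$ be row $t$ of $U_0^{-1}$, that is, the input that $W_0$ encodes as $z^t$. For $0\le t<c-N$, fix $g_1$ so that $f_1=-z^{t+1}$, and let $g_k=0$ for $k\ge2$. By \eqref{eq:ring}, $y_0=z^{N-1}(f_0-z^t)$ and $y_1=f_0-z^{t+N}$. The choices $f_0=z^t$ and $f_0=z^{t+N}$ give, respectively,
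\[
v_tP_{00}+g_1P_{01}=0,\qquad v_{t+N}P_{10}+g_1P_{11}=0 .
\]
Therefore $v_{t+N}=v_tQ$, where $Q=P_{00}P_{01}^{-1}P_{11}P_{10}^{-1}$ does not depend on $t$. The quantity $1+\|X-I_c\|$ is submultiplicative in $X$, so
\[
\|Q-I_c\|\le\Bigl(\frac{1+\eta}{1-\eta}\Bigr)^2-1=\frac{4\eta}{(1-\eta)^2}\le16\eta .
\]
Since $r_\star N<c$, we have $v_0Q^mU_0=z^{mN}$ for $0\le m\le r_\star$. Consequently,
\[
v_0(Q-I_c)^{r_\star}U_0=(z^N-1)^{r_\star}.
\]
The coefficient vector on the right has Euclidean norm at least $1$. The vector on the left has norm at most $\|U_0^{-1}\|\,(16\eta)^{r_\star}\|U_0\|$. Thus $\kappa(U_0)\ge(16\eta)^{-r_\star}$.

\noindent{\bf Bound on $\kappa(M_0)$:}
As $U_0$ is a submatrix of $M_0$, we have $\|M_0\|\ge\|U_0\|$. As $U_0^{-1}P_{00}$ is a submatrix of $R_0$ and $\|P_{00}^{-1}\|\le2$, we have $\|U_0^{-1}\|\le2\|R_0\|$. Since $M_0$ has at least as many rows as columns,
\[
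\sigma_{\min}(M_0)\,\|U_0^{-1}\|\le2\sigma_{\min}(M_0)\|R_0\|\le2\|M_0R_0\|\le2(\sqrt N+\eta)\le3\sqrt N .
\]
Hence $3\sqrt N\,\kappa(M_0)\ge\kappa(U_0)$.

\noindent{\bf Order of $\Phi^\star(C)$:}
For a feasible pair take $\eta=\sqrt\Phi$, which is positive by Lemma~\ref{lem:exact}. Either $\eta>1/2$, or the bounds above give $16\eta\ge(3\sqrt N\,C)^{-1/r_\star}$. So $\Phi^\star(C)=\Omega(C^{-2/r_\star})$.

For the upper bound we follow \cite{MR}, using the construction of Section~\ref{sec:trade} with the choice in Appendix~\ref{app:sv}. For a column vector $x$, \eqref{eq:M} gives $\|M_ix\|^2=\sum_k\|U_kx^{(k)}\|^2$, where the $x^{(k)}$ are the $N$ runs of $c$ consecutive entries of $x$. Each entry lies in at least one and at most $N$ of these runs. By Theorem~\ref{thm:sv}, there is therefore a constant $c_1$ such that, for small $\epsilon$,
\[
\kappa(M_i)\le\sqrt N\,\max_k\|U_k\|\,\max_k\|U_k^{-1}\|\le c_1\epsilon^{-r_\star}.
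\]
For large $C$ the choice $\epsilon=(c_1/C)^{1/r_\star}$ is feasible, and \eqref{eq:mpc} gives $\Phi^\star(C)=O(C^{-2/r_\star})$. \qed

\end{document}
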